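\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Universal exponents of the Fourier spectrum of the signal generated at period-tripling and other period-multiplication accumulation points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universality of the Fourier spectrum is proved for the period-tripling accumulation point, and for every stationary period-$p$ cascade of complex quadratic-like maps. Near almost every frequency the intensity falls by a universal amount $\gamma_0$ per hierarchical level. Every power mean of the amplitudes on a level, including their maximum, falls by a universal amount $\gamma_q$. These constants satisfy $\gamma_q\le\gamma_0\le20\lg(p|\alpha|)$, where $\alpha$ is the dynamical scaling factor. For period tripling the bound is $19.53$~dB, so the empirical value $21.9$~dB is neither the typical nor any mean rate of decay.
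\end{abstract}

For real values of the parameter, the quadratic map
\begin{equation}\label{map}
z_{n+1}=\lambda-z_n^2
\end{equation}
reaches chaos through period doubling. At the accumulation point its spectrum consists of lines at dyadic frequencies, and each generation of lines is about $13$~dB weaker in mean square than the preceding one. This law goes back to Feigenbaum~\cite{F} and to Nauenberg and Rudnick~\cite{NR}. Rigorous results for the real fixed point are given in~\cite{CET,VSK}.

Complex parameters admit other cascades~\cite{GSK,CM}. The simplest is period tripling, which accumulates at the Golberg--Sinai--Khanin (GSK) point $\lambda_c\approx0.023641+0.783661i$. Its first steps have been seen in an electronic device~\cite{IKP,I}. Isaeva~\cite{I} computed the spectrum at $\lambda_c$. From the lines at frequencies $1/3^k$ she estimated a drop of $21.9$~dB per level, and proposed it as the analogue of the period-doubling constant. She also fitted a power law with exponent $\kappa=6.15$; see~\cite{IKH} for the H\'enon map. These findings are numerical. Universality of the cascade itself has since been proved by Dudko and Lyubich~\cite{DL}. Here we establish the laws of its spectrum.

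Fix a stationary renormalization type of period $p\ge2$, primitive or satellite. Let $f$ be an infinitely renormalizable quadratic-like map of this type, with critical point $0$. Put
\[
\sigma_k=f^{p^k}(0),\qquad f_k(z)=\sigma_k^{-1}f^{p^k}(\sigma_kz).
\]
We use the following known statement. It combines the a priori bounds and rigidity of~\cite[Theorems A--C]{DL} with the exponential convergence of renormalization~\cite{McM,L,AL}.

\medskip\noindent
\textbf{(R)} There is a map $g$ of the given type with
\[
g(z)=\alpha g^p(z/\alpha),\qquad g(0)=1,\qquad|\alpha|>1.
\]
Its filled Julia set $J$ is connected and has no interior. There are a domain $\Omega\supset J$ and $\rho<1$ such that, for every $f$ and all large $k$, the $k$th renormalization is a quadratic-like map $f_k:U_k\to V_k$ with $\Omega\subset U_k$ and $\sup_\Omega|f_k-g|=O(\rho^k)$. The filled Julia sets of $f_k$ converge to $J$.
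\medskip

Let $\psi$ be a nonconstant holomorphic function on a connected neighbourhood of the filled Julia set of $f$. The choice $\psi(z)=z$ gives the signal studied in~\cite{I}. Write $e(t)=e^{2\pi it}$ and
\[
c(r)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\psi(f^n(0))\,e(-nr).
\]
The spectrum lies on the frequencies $r\in\Z[1/p]$ modulo $1$. The \emph{level} of $r$ is the least $k\ge0$ with $p^kr\in\Z$. Define the intensity in a band and the power means on a level by
\[
S(\theta,\delta)=\sum_{|r-\theta|\le\delta}|c(r)|^2,\qquad
A_q(k)=\Big(\frac1{p^k-p^{k-1}}\sum_{r\text{ of level }k}|c(r)|^q\Big)^{1/q}.
\]
For $q=\infty$, all such means are understood as maxima. As usual, $\lg=\log_{10}$.

\begin{theorem}
There are constants $\gamma_q$, $0\le q\le\infty$, depending only on the renormalization type, such that the following holds for every $f$ and $\psi$.

\emph{(A)} For Lebesgue-almost every frequency $\theta$,
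\[
\lim_{k\to\infty}-\frac{10}k\lg S(\theta,p^{-k})=\gamma_0.
\]
The same holds for the intensity of the strongest line in this band.

\emph{(B)} For every $0<q\le\infty$,
\[
\lim_{k\to\infty}-\frac{20}k\lg A_q(k)=\gamma_q.
\]

\emph{(C)} The constant $\gamma_q$ is nonincreasing in $q$, and $\gamma_0\le20\lg(p|\alpha|)$. The mean-square constant is
\[
\gamma_2=10\lg\frac{p^2}\Lambda,\qquad
\Lambda=\lim_{k\to\infty}\Big(\sum_{n=1}^{p^k}|g^{n+p^k}(0)-g^n(0)|^2\Big)^{1/k}.
\]
\end{theorem}

At the GSK point the published numerical value is $\alpha\approx-2.09692+2.35828i$~\cite{IK}. It gives $\gamma_q<19.53$~dB for all $q$. The inequality $\gamma_q<21.9$~dB needs only $|\alpha|<4.14$. The particular lines $1/3^k$ are discussed at the end of the paper.

The case $q=2$ is the complex counterpart of the classical law. It is the easy case, because Parseval's identity removes all cancellation. For the other statements one must rule out systematic cancellation for the given map and the given observable. I know of no earlier proof of them, even for real period doubling.

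Several ideas are borrowed. The inverse branches below are Feigenbaum's presentation functions~\cite{F2}. Bufetov and Solomyak~\cite{BS} related local exponents of spectral measures to a twisted matrix cocycle for substitution systems; our cocycle is an infinite-dimensional analogue. The use of subharmonicity is due to Herman~\cite{H}. The use of irreducibility is modelled on Furstenberg and Kifer~\cite{FK}.

\bigskip
We begin the proof by describing the signal through contracting maps. For $1\le n<p^k$, the iterate $f^n$ maps $f^{p^k-n}(\sigma_kU_k)$ conformally onto $\sigma_kV_k$. Let $\varphi^f_{k,n}(z)$ be the corresponding branch of $f^{-n}(\sigma_kz)$, and let $\varphi^f_{k,0}(z)=\sigma_kz$. Then
\begin{equation}\label{orbit}
f^{p^ky-n}(0)=\varphi^f_{k,n}(f_k^y(0)),\qquad y\ge1.
\end{equation}
For $f=g$ we omit the superscript and write $\varphi_j=\varphi_{1,j}$. These maps send $J$ into $J$, and $\varphi_0(z)=z/\alpha$. If $n=n_0+n_1p+\dots+n_{k-1}p^{k-1}$ in base $p$, then $\varphi_{k,n}=\varphi_{n_0}\circ\dots\circ\varphi_{n_{k-1}}$ near $J$.

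\begin{lemma}\label{domain}
There is a Jordan domain $W\supset J$ with $\overline W\subset\Omega$ such that every $\varphi_j$ is univalent near $\overline W$ and $\varphi_j(\overline W)\subset W$.
\end{lemma}

\begin{proof}
The maps $\varphi_{k,n}$, for large $k$, form a bounded family on $\Omega$. Every limit as $k\to\infty$ is constant. For bounded $n$ this follows from $g^n\circ\varphi_{k,n}=z/\alpha^k$. If $n\to\infty$, a nonconstant limit would cover a disc whose points never escape under $g$, whereas $J$ has no interior.

So there is $N$ with $|\varphi_{N,n}'|\le1/2$ near $J$ for all $n$. The function
\[
d(z)=\max_{0\le k<N,\;n<p^k}2^{k/N}\operatorname{dist}(\varphi_{k,n}(z),J)
\]
satisfies $d\circ\varphi_j\le2^{-1/N}d$ near $J$. For small $\varepsilon$, take the component of $\{d<\varepsilon\}$ containing $J$ and fill in its holes. Each $\varphi_j$ maps this domain compactly into itself. Shrink it slightly to a Jordan domain.
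\end{proof}

The map $\varphi_j^{(k)}=\varphi^{f_k}_{1,j}$ is a local inverse of $(\sigma_k/\sigma_{k+1})f_k^j$. By (R), it differs from $\varphi_j$ by $O(\rho^k)$ near $\overline W$, and $|\sigma_k|\asymp|\alpha|^{-k}$. For $k$ at least some $k_0$, the maps $\varphi_j^{(k)}$ therefore contract the hyperbolic metric of $W$ uniformly. By \eqref{orbit} and the identity theorem,
\[
\varphi^f_{k+1,\,n+p^kj}=\varphi^f_{k,n}\circ\varphi_j^{(k)}.
\]
Consequently $y\mapsto f_k^y(0)$ extends to a continuous map $\xi_k$ from the $p$-adic integers $\Z_p$ to $W$. If $\xi$ is the corresponding map for $g$, then $\xi_k-\xi=O(\rho^k)$. The signal also extends continuously to $\Z_p$, and the $c(r)$ are its Fourier coefficients for Haar measure. We increase $k_0$ so that all $\psi\circ\varphi^f_{k,n}$, $k\ge k_0$, are holomorphic near $\overline W$.

Let $H$ be the Hilbert space of holomorphic functions on $W$ modulo constants, with $\|F\|^2=\int_W|F'|^2$. Polynomials are dense in $H$. The operators $T_jF=F\circ\varphi_j$ are compact and have norm at most $1$.

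The identity $\varphi_{p-1}(g(z))=g(z/\alpha)$ shows that $\varphi_{p-1}$ fixes $1$ with multiplier $\alpha^{-2}$. Together with Taylor's formula at $0$, this gives
\begin{equation}\label{ends}
\|T_0^kF-\alpha^{-k}F'(0)\,\id\|+\|T_{p-1}^kF\|\le C|\alpha|^{-2k}\|F\|.
\end{equation}
Here and below $C$ denotes constants independent of the level.

\begin{lemma}\label{dense}
For every nonzero $F\in H$, the functions $F\circ\varphi_{k,n}$, $k\ge0$, $0\le n<p^k$, span a dense subspace of $H$.
\end{lemma}

\begin{proof}
The closed span $X$ is invariant under all $T_j$. If $a_iz^i$ is the lowest nonconstant Taylor term of $G\in X$ at $0$, then $\alpha^{ik}T_0^kG\to a_iz^i$. Subtracting and repeating, we see that $X$ contains every monomial occurring in the Taylor series of any of its elements.

We have $\varphi_1(0)\ne0$, since $g(\varphi_1(0))=0$ and $g(0)=1$. The points $\varphi_{k,p^{k-1}}(0)=\alpha^{1-k}\varphi_1(0)$ accumulate at $0$, so some $F\circ\varphi_{k,n}$ has nonzero derivative at $0$. Thus $X$ contains $\id$, and hence all iterates of $\varphi_1$. As $g$ is not affine, neither is $\varphi_1$, and its iterates are not polynomials of bounded degree. So $z^i\in X$ for infinitely many $i$.

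Fix $j\ge1$. The $j$th derivative at $0$ of the power $(\varphi_1(z))^i$ equals $\varphi_1(0)^i$ times a polynomial in $i$ with leading term $(i\varphi_1'(0)/\varphi_1(0))^j$. It is nonzero for large $i$. Hence $z^j\in X$.
\end{proof}

The spectrum is governed by the operators
\[
L_t=\sum_{j=0}^{p-1}e(jt)T_j,\qquad L^{(l)}_t=L_{p^{l-1}t}\cdots L_{pt}L_t.
\]
Explicitly, $L^{(l)}_tF=\sum_{n<p^l}e(nt)F\circ\varphi_{l,n}$. Let $L^{(k,l)}_t$ be the same product built from $\varphi^{(k)}_j,\dots,\varphi^{(k+l-1)}_j$. Its norm is at most $p^l$, and $\|L^{(k,1)}_t-L_t\|=O(\rho^k)$. For $k\ge k_0$ put
\[
v_k(\theta)=\sum_{n<p^k}e(n\theta)\,\psi\circ\varphi^f_{k,n}\in H,
\qquad\text{so that}\quad v_{k+l}(\theta)=L^{(k,l)}_{p^k\theta}v_k(\theta).
\]
For $r\in\Z[1/p]\setminus\Z$ define functionals on $H$ by
\[
\ell^{(k)}_r(F)=\int_{\Z_p}F(\xi_k(y))e(-ry)\,dy,
\]
and define $\ell_r$ in the same way from $\xi$. They are uniformly bounded, and $\|\ell^{(k)}_r-\ell_r\|=O(\rho^k)$ uniformly in $r$. By \eqref{orbit},
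\begin{equation}\label{line}
c(r)=p^{-k}\ell^{(k)}_{p^kr}(v_k(r))\qquad\text{if the level of $r$ exceeds $k$.}
\end{equation}

Let
\[
\chi=\lim_{l\to\infty}\frac1l\int_0^1\log\|L^{(l)}_t\|\,dt
\]
be the Lyapunov exponent over the map $t\mapsto pt \bmod 1$. The number $(L^{(l)}_t\id)'(0)$ is a polynomial in $e(t)$ with constant term $\alpha^{-l}$. Jensen's formula therefore gives
\begin{equation}\label{herman}
\chi\ge-\log|\alpha|.
\end{equation}
We also need an upper bound that survives perturbation.

\medskip\noindent
\textbf{(U)} For each $\varepsilon>0$ there is $\beta>0$ such that, for almost every $t$, every product $P_{n-1}\cdots P_0$ with $\|P_i-L_{p^it}\|\le\beta$ has norm at most $C(t)e^{(\chi+\varepsilon)n}$.
\medskip

To prove it, choose $l$ and $\beta'>0$ with $\int_0^1\log(\|L^{(l)}_t\|+\beta')\,dt<l(\chi+\varepsilon)$. Cut the product into blocks of length $l$, and apply Birkhoff's theorem to $t\mapsto p^lt$.

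Put $Y_k(\theta)=\max\{\|v_k(\theta')\|:|\theta'-\theta|\le p^{-k}\}$. For such $\theta'$, the factor of index $j$ in $v_k(\theta')$ differs from $L_{p^j\theta}$ by $O(\rho^j+p^{j-k})$. Apply (U) to all but boundedly many factors at the two ends. This gives
\begin{equation}\label{upper}
Y_k(\theta)\le e^{\chi k+o(k)}\qquad\text{for almost every }\theta.
\end{equation}

\bigskip
The main task is to bound the lines from below. We magnify the frequency axis around $m/p^k$. Fix $M$ with $p^{M-1}\ge|\alpha|^2$, and for integer $m$ put
\[
s_{k,m}(t)=v_k\Big(\frac{m+t}{p^k}\Big),\qquad
N_k(m)=\sup_{t\in\mathbb R}\frac{\|s_{k,m}(t)\|}{(1+|t|)^M}>0.
\]
For $\theta\in I_{k,m}=[mp^{-k},(m+1)p^{-k}]$ we have
\begin{equation}\label{NY}
2^{-M}\|v_k(\theta)\|\le N_k(m)\le C|\alpha|^{-2k}+C\max_{k_0\le j\le k}|\alpha|^{-2(k-j)}Y_j(\theta).
\end{equation}
For the upper bound, take the largest $j$ with $p^{k-j}\ge1+|t|$ and use $\|s_{k,m}(t)\|\le p^{k-j}Y_j(\theta)$. If this $j$ is less than $k_0$, use $\|s_{k,m}(t)\|\le Cp^k$ instead.

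Consider all finite sums $s(t)=\sum e(u_it)F_i$ with $u_i\in[0,1]$, $F_i\in H$ and $\|s(t)\|\le(1+|t|)^M$. They include $s_{k,m}/N_k(m)$. Each is reproduced by convolution with one fixed Schwartz function, so $\|s'(t)\|\le C(1+|t|)^M$. Their closure $\mathcal S$ under pointwise weak convergence is therefore compact and metrizable. Since $L_t$ is compact, the function
\[
|s|_b=\max_{|t|\le2}\|L^{(b)}_ts(t)\|
\]
is continuous on $\mathcal S$ for each integer $b\ge1$.

We can make $s\in\mathcal S$ periodic without changing its value at a given point $t_0\in[-2,2]$. Take $\zeta\in C_c^\infty(-1,1)$ with $\sum_{l\in\Z}\zeta(u+l)=1$, and put $w(t)=\int\zeta(u)e(ut)\,du$. Then $w$ is a Schwartz function, $w(0)=1$, and $w$ vanishes at the other integers. Moreover,
\begin{equation}\label{per}
\tilde s(t):=\sum_{l\in\Z}w(t+l-t_0)s(t+l)=F_0+e(t)F_1,\qquad\tilde s(t_0)=s(t_0).
\end{equation}
Indeed, the $j$th Fourier coefficient of $\tilde s$ is $F_j=\int w(t-t_0)s(t)e(-jt)\,dt$. For $s(t)=e(ut)F$ it is a multiple of $\zeta(j-u)$, which vanishes unless $j=0$ or $1$. The general case follows by linearity and weak limits. The vectors $F_0,F_1$ are uniformly bounded and depend weakly continuously on $s$.

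For $1\le n<p^k$ put $G_{k,n}=F_0\circ\varphi_{k,n}+F_1\circ\varphi_{k,n-1}$. Then $G_{k,n}\circ\varphi_{l,n'}=G_{k+l,\,n+p^kn'}$, and
\begin{equation}\label{tele}
L^{(k)}_t\tilde s(t)=T_0^kF_0+\sum_{n=1}^{p^k-1}e(nt)G_{k,n}+e(p^kt)T_{p-1}^kF_1.
\end{equation}
Suppose that all $G_{k,n}$ vanish. Taking $n=p^{k-1}$ gives $T_1T_0^{k-1}F_0=-T_0T_{p-1}^{k-1}F_1$ for every $k$, so $F_0'(0)=0$ by \eqref{ends}. Then \eqref{ends} and \eqref{tele} give
\[
\|L^{(b)}_{t_0}s(t_0)\|\le C_*|\alpha|^{-2b},
\]
with $C_*$ independent of $s$, $t_0$ and $b$.

Put $\omega=|\alpha|^{-3/2}$, so that $|\alpha|^{-2}<\omega<e^\chi$. Fix $b$ with
\[
\omega^b>2\max(C_*,3^M)|\alpha|^{-2b},
\]
and define the compact set $\mathcal S'=\{s\in\mathcal S:|s|_b\ge\omega^b/2\}$. We have shown that \emph{for each $s\in\mathcal S'$ there is a choice of $t_0$ for which some $G_{k,n}$ is nonzero}.

\begin{lemma}\label{key}
\emph{(a)} Let $E(t)$ be a $1$-periodic family of closed subspaces of $H$ with $L_tE(t)\subset E(pt)$, and with $E(t)\ne H$ for almost every $t$. Then for each $s\in\mathcal S'$ the set $\{t:s(t)\notin E(t)\}$ is not null.

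\emph{(b)} There are $a_0$ and $D>1$ such that, for each $s\in\mathcal S'$ and $a\ge a_0$, some real $r$ of level $a$ satisfies
\[
|\ell_r(s(r))|\ge D^{-a}(1+|r|)^{M+1}.
\]
\end{lemma}

\begin{proof}
Choose $t_0$ so that some $G_{k,n}\neq0$.

(a) Suppose that $s(t)\in E(t)$ almost everywhere. Then the same holds for $\tilde s$. So, for almost every $u$, the vector \eqref{tele} lies in $E(u)$ for all $k$ and all $t$ with $p^kt\equiv u\pmod1$. Multiply by $e(-nt)$ and average over these $p^k$ values of $t$. This shows that every $G_{k,n}$ lies in $E(u)$. By Lemma~\ref{dense}, $E(u)=H$, a contradiction.

(b) After composing with a suitable $\varphi_{l,n'}$, we may assume $G_{k,n}'(0)\ne0$. Keep $t_0,k,n$ fixed. Then $|G_{k,n}'(0)|$ is bounded below on a neighbourhood of $s$ in $\mathcal S$. The following estimates are uniform on that neighbourhood.

Since $\xi$ is not constant, $\ell_{r_*}(\id)\ne0$ for some $r_*$ of level $h\ge1$. By \eqref{ends}, applied to $G_{K,n}=T_0^{K-k}G_{k,n}$,
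\[
|\ell_{r_*}(G_{K,n})|\ge C^{-1}|\alpha|^{-K}\qquad\text{for all large }K.
\]
The function $x\mapsto F_0(\xi(x))+F_1(\xi(x+1))$ on $\Z_p$ has Fourier coefficients $\ell_r(\tilde s(r))$. At $x=p^Ky-n$ it equals $G_{K,n}(\xi(y))$. Therefore
\[
\ell_{r_*}(G_{K,n})=\sum_{r\in[0,1),\ p^Kr\equiv r_*}e(-nr)\,\ell_r(\tilde s(r)).
\]
All $p^K$ frequencies in this sum have level $a=K+h$. One of them satisfies $|\ell_r(\tilde s(r))|\ge C^{-1}(p|\alpha|)^{-a}$. Insert \eqref{per} and use
\[
\sum_l|w(r+l-t_0)|(1+|r+l|)^{M+1}\le C.
\]
This yields the required inequality at some point $r+l$, with $D=2p|\alpha|$ and all large $a$. Finitely many such neighbourhoods cover $\mathcal S'$.
\end{proof}

Call $(k,m)$ \emph{active} if $N_{k+b}(p^bm+i)>\omega^bN_k(m)$ for some $0\le i<p^b$. We have
\[
s_{k+b,\,p^bm+i}(t)=L^{(k,b)}_{t'}s_{k,m}(t'),\qquad t'=(i+t)/p^b.
\]
If $|t'|\ge2$, then $|t|\ge p^b(1+|t'|)/3$. Such points contribute at most $3^M|\alpha|^{-2b}N_k(m)<\omega^bN_k(m)$ to the supremum defining $N_{k+b}$. It follows that always
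\begin{equation}\label{step}
N_{k+b}(p^bm+i)\le3^Mp^bN_k(m).
\end{equation}
It also follows that $s_{k,m}/N_k(m)\in\mathcal S'$ whenever $(k,m)$ is active and $k$ is large.

Apply Lemma~\ref{key}(b) to this function. The number $r$ obtained satisfies $|r|\le CD^a$, because $|\ell_r(s(r))|\le C(1+|r|)^M$. Replacing $\ell_r$ by $\ell_r^{(k)}$ costs $O(\rho^k)(1+|r|)^M$. Thus \eqref{line} gives the following statement, for some $\eta_0>0$.

\medskip\noindent
\textbf{(V)} If $k$ is large, $(k,m)$ is active and $a_0\le a\le\eta_0k$, then there is a line of level $k+a$, within $CD^ap^{-k}$ of $m/p^k$, whose amplitude is at least $\frac12D^{-a}p^{-k}N_k(m)$.
\medskip

It remains to find the growth of $N_k$. For a frequency $\theta$, write $m_k=\lfloor p^k\theta\rfloor$.

\begin{lemma}\label{growth}
For almost every $\theta$, $N_k(m_k)=e^{\chi k+o(k)}$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{herman}, \eqref{upper} and \eqref{NY}. We prove the lower bound in three steps.

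\emph{Step 1.} We claim that
\begin{equation}\label{weak}
\limsup_{k\to\infty}k^{-1}\log\|v_k(\theta)\|\ge-\log|\alpha|\qquad\text{almost everywhere.}
\end{equation}
The numbers $d_n=(\psi\circ\varphi^f_{k,n})'(0)/\sigma_k$ do not depend on $k$, as long as $p^k>n$. They grow at most polynomially in $n$. They are not all zero, because the points $\varphi^f_{k,n}(0)$ are dense in the infinite closure of the critical orbit. So $Q(x)=\sum d_nx^n$ is a nonzero holomorphic function in the unit disc.

The partial sums $Q_k$ over $n<p^k$ satisfy $v_k(\theta)'(0)=\sigma_kQ_k(e(\theta))$, and $\log|Q_k|\le Ck$ on the circle. If $Q(x)\ne0$, then $k^{-1}\log|Q_k(x)|\to0$. By subharmonicity and Fatou's lemma, the bounded function
\[
\max\big(-1,\ \limsup k^{-1}\log|Q_k(e(\theta))|\big)
\]
has nonnegative Poisson integral at every such $x$. Hence it is nonnegative almost everywhere. This proves \eqref{weak}.

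\emph{Step 2.} Fix $\varepsilon>0$ with $\rho e^{2\varepsilon}<1$. Call a sequence of functionals $(y_n)_{n\ge0}$ \emph{admissible at $t$} if
\[
y_n=y_{n+1}L_{p^nt},\qquad\|y_n\|=O(e^{-(\chi-\varepsilon)n}).
\]
Let $E(t)$ be the intersection of the kernels of all the resulting $y_0$. If $(y_n)$ is admissible at $pt$, then $(y_0L_t,y_0,y_1,\dots)$ is admissible at $t$. So $L_tE(t)\subset E(pt)$.

To see that $E(t)\ne H$, apply the Karlsson--Margulis lemma~\cite[Proposition~4.2]{KM} to the integrable subadditive cocycle $\log\|L^{(l)}_t\|$, whose mean growth $\chi$ is finite. It states that for almost every $t$ there are $n_0\geq1$ and infinitely many $l$ with
\[
\log\|L^{(l)}_t\|-\log\|L^{(l-n)}_{p^nt}\|\ge(\chi-\varepsilon)n\qquad(n_0\le n\le l).
\]
For these $l$, choose unit functionals $u_l$ with $\|u_lL^{(l)}_t\|=\|L^{(l)}_t\|$. Take diagonal weak limits $y_n$ of $u_lL^{(l-n)}_{p^nt}/\|L^{(l)}_t\|$. They form an admissible sequence. For $n=0$ the convergence is in norm, since $L^{(n_0)}_t$ is compact. Hence $\|y_0\|=1$.

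\emph{Step 3.} Let $\mathcal G$ be the set of $\theta$ with $\liminf k^{-1}\log\|v_k(\theta)\|\ge\chi-\varepsilon$. Suppose its complement has positive measure. Choose a density point $\theta$ of the complement at which \eqref{weak} holds. Infinitely many pairs $(k,m_k)$ are active, since otherwise $N_k(m_k)=O(\omega^k)$, contrary to \eqref{NY} and \eqref{weak}. Along a subsequence,
\[
s_{k,m_k}/N_k(m_k)\to s\in\mathcal S'.
\]
By Lemma~\ref{key}(a), there is a bounded non-null set $X$ of points $t$ at which (U) holds and $s(t)\notin E(t)$.

Fix $t\in X$ and an admissible sequence with $y_0(s(t))\ne0$. Put
\[
\theta_k=(m_k+t)/p^k,\qquad x_n=v_{k+n}(\theta_k)/N_k(m_k).
\]
Then $x_{n+1}=L^{(k+n,1)}_{p^nt}x_n$. By (U), $\|x_n\|\le Ce^{(\chi+\varepsilon)n}$ uniformly for large $k$. Therefore
\[
|y_{n+1}(x_{n+1})-y_n(x_n)|\le C\rho^{k+n}e^{2\varepsilon n}.
\]
The sum of these errors is $O(\rho^k)$, while $y_0(x_0)\to y_0(s(t))\ne0$. So, for all large $k$ in the subsequence, $\inf_n|y_n(x_n)|>0$, and hence $\theta_k\in\mathcal G$.

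In a bounded interval containing $X$, the points $t$ with $(m_k+t)/p^k\in\mathcal G$ for all large $k$ in the subsequence thus form a Borel set of positive measure. So $\mathcal G$ occupies a fixed positive fraction of arbitrarily small intervals around $\theta$. This contradicts the choice of $\theta$. Hence $\mathcal G$ has full measure. Let $\varepsilon\to0$ and use \eqref{NY}.
\end{proof}

\begin{proof}[Proof of part \emph{(A)}]
Put $\gamma_0=20\lg(pe^{-\chi})$.

For the upper bound let $j=k-\lceil2\log_pk\rceil$. By the Borel--Cantelli lemma, for almost every $\theta$ and large $k$, the band $|r-\theta|\le p^{-k}$ contains no frequency of level at most $j$. The numbers $p^jr$ from this band are distinct modulo $1$.

Take an orthonormal basis $(B_i)$ of $H$ with $B_i(0)=0$. Bessel's inequality gives
\[
\sum_{t\bmod1}\|\ell^{(j)}_t\|^2\le\int_{\Z_p}\sum_i|B_i(\xi_j(y))|^2\,dy\le C,
\]
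since point evaluations are uniformly bounded on compact subsets of $W$. By \eqref{line} and \eqref{upper},
\[
S(\theta,p^{-k})\le Cp^{-2j}Y_j(\theta)^2\le(e^\chi/p)^{2k}e^{o(k)}.
\]

For the lower bound fix $\eta>0$. By Lemma~\ref{growth} and $e^\chi>\omega$, for large $k$ there is an active pair $(j,m_j)$ with $(1+\eta)k\le j\le(1+2\eta)k$. Statement (V), with $a=a_0$, gives a line in the band whose amplitude is at least $(e^\chi/p)^je^{-o(k)}$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of part \emph{(B)}]
Fix $q$. For a continuous $1$-periodic vector or operator function $V$, put
\[
[V]_k=\Big(p^{-k}\sum_{m=0}^{p^k-1}\max_{I_{k,m}}\|V\|^q\Big)^{1/q}.
\]
This quantity obeys the triangle inequality up to a constant depending on $q$. It also satisfies $[V(p^k\theta)U(\theta)]_{k+l}\le[V]_l[U]_k$. Hence
\[
R=R_q=\lim_l[L^{(l)}]_l^{1/l}=\inf_l[L^{(l)}]_l^{1/l}
\]
exists, and $R\ge e^\chi$ by Jensen's inequality. Put $\gamma_q=20\lg(p/R_q)$.

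Cutting products into long blocks gives, uniformly in $j\ge k_0$,
\begin{equation}\label{blocks}
[L^{(j,l)}]_l\le C_\varepsilon(R+\varepsilon)^l,\qquad[v_k]_k\le C_\varepsilon(R+\varepsilon)^k.
\end{equation}
Each $I_{k,m}$ contains $p-1$ frequencies of level $k+1$. So \eqref{line} gives $A_q(k+1)\le Cp^{-k}[v_k]_k$, which is the required upper bound.

Next we show that $[v_K]_K\ge R^Ke^{-o(K)}$. Fix a small $\eta>0$, and put
\[
j_1=\lceil\eta K\rceil,\qquad Z_j=[L^{(j,K-j)}]_{K-j}.
\]
Replace the factors of $L^{(j_1,K-j_1)}$ one at a time by those of $L^{(K-j_1)}$. By \eqref{blocks}, the total error is at most $C_\varepsilon K^{1+1/q}\rho^{j_1}(R+\varepsilon)^{K-j_1}$. For $\varepsilon$ small compared with $\eta$, this is $o(R^{K-j_1})$. Hence
\begin{equation}\label{Zlow}
Z_{j_1}\ge C^{-1}R^{K-j_1}.
\end{equation}

The set $\{L_tF:\|F\|\le1,\ t\in\mathbb R\}$ is precompact. By Lemma~\ref{dense}, for any $\delta>0$ it lies within $\delta$ of a bounded subset of the span of finitely many $\varphi_{h,n}$. We may use a single $h$, because $\varphi_{h+1,pn}=\varphi_{h,n}/\alpha$. Choose $n_*$ with $d_{n_*}\ne0$. As $j\to\infty$,
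\[
(d_{n_*}\sigma_j)^{-1}\psi\circ\varphi^f_{j+h,\,n_*+p^jn}\to\varphi_{h,n}\qquad\text{in }H.
\]
Thus, for large $j$, every $L^{(j,1)}_tF$ with $\|F\|\le1$ lies within $2\delta$ of a linear combination of boundedly many functions $\psi\circ\varphi^f_{j+1,n}$, with coefficients $O(|\alpha|^j)$.

Each of these functions can be recovered from the signal by averaging:
\[
L^{(j+1,K-j-1)}_u(\psi\circ\varphi^f_{j+1,n})
=p^{-j-1}\sum_{\theta\bmod1,\ p^{j+1}\theta\equiv u}e(-n\theta)\,v_K(\theta).
\]
The mean $[\,\cdot\,]_{K-j-1}$ of the right side is at most $p^{(j+1)/q}[v_K]_K$. Fixing $\delta$ small enough, we obtain
\[
Z_j\le C_1^j[v_K]_K+\tfrac12RZ_{j+1}
\]
for large $j<K$, with $C_1$ independent of $\eta$. Iterate from $j_1$ to $2j_1$. By \eqref{blocks}, the remainder $(R/2)^{j_1}Z_{2j_1}$ is $o(R^{K-j_1})$. So \eqref{Zlow} gives $[v_K]_K\ge R^KC_2^{-\eta K}$ for large $K$, with $C_2$ independent of $\eta$. This proves the claim.

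Let $\overline N_k$ be the power mean of order $q$ of $N_k(m)$ over $0\le m<p^k$. By the claim, \eqref{NY} and \eqref{blocks}, $\overline N_k=R^ke^{o(k)}$. Choose $\omega<\omega_1<R$. For large $K$ there is then $k$ with
\[
(1-2\eta)K\le k\le(1-\eta)K,\qquad\overline N_{k+b}\ge\omega_1^b\overline N_k.
\]
For $q<\infty$, inequality \eqref{step} gives
\[
\overline N_{k+b}^{\,q}\le\omega^{bq}\overline N_k^{\,q}+Cp^{-k}\sum_{(k,m)\text{ active}}N_k(m)^q.
\]
So the active pairs carry a fixed positive share of $\overline N_k^{\,q}$. For $q=\infty$, some active pair likewise has $N_k(m)\ge C^{-1}\overline N_k$.

Apply (V) to the active pairs with $a=K-k$. All the lines obtained have level exactly $K$, and each is obtained at most $CD^a$ times. Therefore $A_q(K)\ge C^{-a}p^{-k}\overline N_k$. Since $a\le2\eta K$ and $\eta$ is arbitrary, the lower bound follows.
\end{proof}

\begin{proof}[Proof of part \emph{(C)}]
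The numbers $R_q$ are nondecreasing in $q$, and $R_q\ge e^\chi\ge|\alpha|^{-1}$. This gives the inequalities.

To compute $\gamma_2$, take $f=g$ and $\psi=\id$. Parseval's identity gives
\[
\sum_{\text{level of }r>k}|c(r)|^2=p^{-k}\sum_{n<p^k}\operatorname{Var}(\varphi_{k,n}\circ\xi),
\]
and this decays exponentially. Normalized univalent maps on $W$ form a compact family, and none of them is constant on $\xi(\Z_p)$. Hence
\[
\operatorname{Var}(\varphi_{k,n}\circ\xi)\asymp|\varphi_{k,n}'(0)|^2\asymp|\varphi_{k,n}(g(1))-\varphi_{k,n}(1)|^2.
\]
By \eqref{orbit}, the last difference is $g^{2p^k-n}(0)-g^{p^k-n}(0)$. By part (B), level $k$ carries total intensity $(R_2^2/p)^ke^{o(k)}$. Comparing the two expressions for the tail gives $\Lambda=R_2^2$.
\end{proof}

\bigskip
We now return to the lines $1/p^k$. They approach the exceptional frequency $\theta=0$, so the theorem does not determine their decay. For them we have a conditional result.

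\begin{proposition}
Suppose that $L_0$ has an algebraically simple eigenvalue $\mu$ whose modulus exceeds that of every other point of its spectrum. Then, for each fixed integer $m$ not divisible by $p$,
\[
c(m/p^k)=(\mu/p)^k\big(u(f,\psi)B(m)+o(1)\big),
\]
where $u(f,\psi)$ does not depend on $m$ and the function $B$ is universal.
\end{proposition}

\begin{proof}
The powers of $L_0/\mu$ converge to a projection onto an eigenvector $F_\mu$. The factor of index $j$ in $v_{k-1}(m/p^k)$ differs from $L_0$ by $O(\rho^j+p^{j-k})$, and these errors have bounded sum. So products of consecutive factors, each divided by $\mu$, are uniformly bounded. Summability also gives the limits
\[
\mu^{-j}v_j(0)\to u(f,\psi)F_\mu,\qquad\mu^{-l}L^{(l)}_{t/p^l}F_\mu\to s(t).
\]
Split the product at $j=\lfloor k/2\rfloor$. In the first half replace the frequency by $0$, and in the second replace the maps $\varphi_i^{(j)}$ by $\varphi_i$. After division by $\mu^{k-1}$, the errors tend to zero. Now \eqref{line} gives the assertion with $B(m)=(p/\mu)\ell_{m/p}(s(m/p))$.
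\end{proof}

When $u(f,\psi)B(1)\ne0$, the drop between the lines $1/p^k$ and $1/p^{k+1}$ tends to $20\lg(p/|\mu|)$. I have not proved the hypothesis of the proposition, or this nonvanishing, at the GSK point.

The following hand estimate is not a proof, but it suggests the origin of the exponent $\kappa$ in~\cite{I}. Let $\tau_j$ be the multiplier of the fixed point of $\varphi_j$. The trace of $T_j$ is $\tau_j/(1-\tau_j)$. The identity
\[
L_0(F\circ g-F)=(T_{p-1}F)\circ g-T_{p-1}F
\]
accounts for eigenvalues $\alpha^{-2i}$, $i\ge1$, of $L_0$, whose sum is the trace of $T_{p-1}$. For $p=3$, the polynomial approximation of $g$ in~\cite[Table~1]{IK} gives $\tau_1^{-1}\approx5.9-1.35i$. The remaining eigenvalues then sum to
\[
\frac1{\alpha-1}+\frac1{\tau_1^{-1}-1}\approx-0.015-0.104i.
\]
If one eigenvalue $\mu$ dominates this sum, the intensity at $r=1/3^k$ scales as $r^\kappa$ with $\kappa=2\log_3(3/|\mu|)\approx6.1$. This agrees with the fitted value $6.15$. That value corresponds to $29.3$~dB per level, so it and $21.9$~dB cannot both describe the limiting behaviour of these lines. In the same rough approximation $\Lambda\approx\sum_j|\tau_j|^2\approx0.14$, which puts the analogue $\gamma_2$ of the period-doubling constant near $18$~dB.

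The experiment reported in~\cite{I} reached period nine, and thus resolved only two levels. It does not test these asymptotic laws. Whether $\gamma_0$ equals $20\lg(3|\alpha|)$ at the GSK point, and whether $\gamma_q$ is strictly decreasing in $q$, are not decided here.

\end{document}
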